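\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand\fg{\mathfrak g}
\newcommand\fh{\mathfrak h}
\newcommand\fa{\mathfrak a}
\newcommand\fb{\mathfrak b}
\newcommand\fk{\mathfrak k}
\newcommand\fl{\mathfrak l}
\newcommand\fm{\mathfrak m}
\newcommand\fn{\mathfrak n}
\newcommand\fp{\mathfrak p}
\newcommand\fr{\mathfrak r}
\newcommand\fs{\mathfrak s}
\newcommand\ft{\mathfrak t}
\newcommand\fu{\mathfrak u}
\newcommand\KK{\mathbb K}
\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\PP{\mathbb P}
\newcommand\ad{\operatorname{ad}}
\newcommand\Gr{\operatorname{Gr}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Supp{\operatorname{Supp}}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem{Cor}[Prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[Prop]{Definition}
\numberwithin{equation}{section}
\title[Smoothness of Demazure embeddings]
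{An elementary proof of the smoothness of Demazure embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Losev showed that a self-normalizing spherical subalgebra has smooth
orbit closure in the Grassmannian. We deduce this directly from the
local structure theorem and computations in $\mathfrak{sl}_2$,
without classification results or the theory of wonderful varieties.
\end{abstract}
\maketitle

\section{Introduction}
We work over an algebraically closed field $\KK$ of characteristic
$0$. By $G$ we denote a connected adjoint semisimple group. Lie
algebras are denoted by the corresponding Gothic letters.

Let $\fh\subset\fg$ be a subalgebra of dimension $d$ that is
\emph{spherical}, i.e., transversal to some Borel subalgebra, and is
its own normalizer. The closure $\overline{G\fh}$ of its conjugacy
class in $\Gr_d(\fg)$ is known as the \emph{Demazure embedding}. For
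symmetric $\fh$ this is the smooth compactification of De Concini and
Procesi, \cite{CP}. Brion, \cite{Br}, conjectured that it is always
smooth, and Knop, \cite{K2}, showed that its normalization is. The
interest of the conjecture is that it realizes the wonderful
compactification of $G/N_G(\fh)$ as an explicit variety of
subalgebras. This is used, for instance, to compute spherical roots,
\cite{A}.

Our purpose is to give a new proof of the following result.

\begin{Thm}[Losev, \cite{Lo2}]\label{main}
For every self-normalizing spherical subalgebra $\fh\subset\fg$ the
variety $\overline{G\fh}$ is smooth.
\end{Thm}

Type $A$ had been settled by Luna, \cite{Lu}, and types $A,D$ by Bravi
and Pezzini, \cite{BPe}. Losev starts from the theorems of Brion and
Knop and checks that the normalization map is an immersion. For this
he needs Luna's results, Pezzini's theorem on simple immersions,
\cite{P}, Wasserman's tables, \cite{W}, and his own description of the
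equivariant automorphisms of a spherical homogeneous space,
\cite{Lo1}. Avdeev and Cupit-Foutou, \cite{AC}, later reproved that
description for affine varieties and showed that the root monoid of
such a variety is free. Their proof combines Knop's theorem with a
complete computation of a tangent space to the moduli scheme of
\cite{AB}.

None of these results is used below. From the theory of spherical
varieties we need only the two textbook facts stated as Propositions
\ref{LST} and \ref{toroidal}. They show that, near its closed orbit,
$\overline{G\fh}$ is the product of an affine space and the spectrum
of the algebra of a monoid $M$ of weights. We prove that no two
indecomposable elements of $M$ form an acute angle, so $M$ is free.
In particular, the smoothness of the normalization is obtained at the
same time.

Several ideas are borrowed. The description of $\fh$ as the graph of
a linear map, whose weights generate $M$, is Brion's,
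\cite[Proposition 2.5]{Br}. The statement about angles is also known
from \cite{Br} for the \emph{edges} of the cone spanned by $M$. Lemma
\ref{second} is a variant of a computation of Brion and Pauer,
\cite[4.2]{BPa}. Reflections are constructed from rank one
degenerations of $\fh$ in \cite{Br} and \cite{KS}, and looking for
them in $\fh^\perp$ is suggested by Knop's work on the moment map,
\cite{K1}. Indecomposable weights are treated as tangent vectors in
\cite{AC}. The step that appears to be new is Proposition
\ref{angle}. It uses a conserved quantity attached to a cocycle, and
it applies to indecomposable elements that are not known in advance to
lie on an edge.

Section \ref{prelim} introduces $M$, and Section \ref{proof} shows
that it is free.

\section{Preliminaries}\label{prelim}
The pair $(G,\fh)$ is defined over a countable algebraically closed
field. The hypotheses and the conclusion of Theorem \ref{main} are
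unaffected by extensions of algebraically closed fields. So we assume
that $\KK=\CC$.

Fix opposite Borel subgroups $B,B^-$ and put $T=B\cap B^-$. Let
$\Delta\supset\Delta^+\supset\Pi$ be the sets of roots, positive roots
and simple roots. For $\mu$ in the root lattice, $\Supp\mu$ is the set
of simple roots occurring in $\mu$. Recall that every root is a
primitive element of this lattice. We identify $\ft^*$ with $\ft$ by
the Killing form $(\cdot,\cdot)$. For $\beta\in\Delta^+$ choose
$e_\beta\in\fg_\beta$ and $f_\beta\in\fg_{-\beta}$ with
$(e_\beta,f_\beta)=1$, so that $[e_\beta,f_\beta]=\beta$. We put
$e_\mu=0$ if $\mu$ is not a root. For a parabolic subgroup $P\supset B$
we write $N$ for its unipotent radical, $L$ for its Levi subgroup
containing $T$, and $P^-=LN^-$ for the opposite parabolic subgroup.

\begin{Prop}[{\cite[\S1]{BLV}, \cite[Section 4]{T}}]\label{LST}
Let $V$ be a finite-dimensional $G$-module, $Y\subset\PP(V)$ a closed
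$G$-stable subvariety, and $y\in Y$ a point with stabilizer $P^-$. Let
$\eta\in V^*$ be a $P$-eigenvector not vanishing at $y$. Then
$Y_\eta=Y\cap\{\eta\ne0\}$ has a closed $L$-stable subvariety $Z\ni y$
such that the action map $N\times Z\to Y_\eta$ is an isomorphism.
\end{Prop}

The second fact is the existence and local structure of smooth
complete toroidal embeddings.

\begin{Prop}[{\cite[\S3]{BPa}, \cite[Section 29]{T}}]\label{toroidal}
A spherical homogeneous space $G/H$ is the open orbit of a smooth
complete $G$-variety $X$ with the following property. There are a
parabolic subgroup $P\supset B$ and an $L$-stable subvariety
$S\subset X$ such that
\begin{enumerate}
\item $N\times S\to X$ is an open immersion whose image $X_0$ meets
every $G$-orbit;
\item $L$ acts on $S$ through a quotient torus $A$, and $S$ is a toric
variety with open orbit $S\cap G/H\cong A$.
\end{enumerate}
\end{Prop}

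Put $Y=\overline{G\fh}$ and apply Proposition \ref{toroidal} to
$H=N_G(\fh)$, whose Lie algebra is $\fh$. Let
$\fl_0\supset[\fl,\fl]$ be the Lie algebra of $\ker(L\to A)$. The
Killing form is nondegenerate on it, so there is an orthogonal
decomposition $\fl=\fl_0\oplus\fa$ with $\fa$ central in $\fl$. Set
\[
\fs=\fl_0\oplus\fn^-,\qquad \fr=\fa\oplus\fn .
\]
These are ideals of $\fp^-$ and $\fp$, respectively, and
$\fg=\fs\oplus\fr$. Let $\Omega$ be the set of all complements to
$\fr$ in $\fg$. Taking graphs identifies $\Hom(\fs,\fr)$ with $\Omega$,
$L$-equivariantly. Note that $\fs$ is the only $T$-stable element of
$\Omega$ containing $\ft\cap\fl_0$.

The next lemma goes back to \cite{Br}. We include a proof.

\begin{Lem}\label{chart}
The only closed orbit in $Y$ is $G\fs$. After replacing $\fh$ by a
conjugate, we have $\fl_0\subset\fh\in\Omega$, the closure $Z$ of
$T\fh$ in $\Omega$ contains $\fs$, and $N\times Z\to Y\cap\Omega$ is an
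isomorphism.
\end{Lem}
\begin{proof}
The vector fields on $X_0\cong N\times S$ tangent to the boundary
divisor form a free sheaf, and a basis of $\fr$ gives a basis of it.
The vector fields coming from $\fg$ are sections of this sheaf. We get
a family of projections $\fg\to\fr$ parametrized by $X_0$. Their
kernels define a morphism $\delta:X_0\to\Omega$ with $\delta(x)=\fg_x$
for $x\in X_0\cap G/H$. As $GX_0=X$, it extends to a $G$-morphism
$\delta:X\to Y$, which is onto because $X$ is complete.

A closed orbit in $Y$ is the image of a closed orbit in $X$. The open
$B$-orbit of the latter lies in $X_0$ and contains a $T$-fixed point
$z$, which must belong to $S$. Then $\delta(z)\in\Omega$ is $T$-stable,
and it contains $\fl_0$ by continuity. So $\delta(z)=\fs$.

The stabilizer of $\fs$ is $P^-$, since it normalizes
$\fs\cap\fs^\perp=\fn^-$. The set $\Omega$ is the nonvanishing locus of
a $P$-semiinvariant Pl\"ucker coordinate. Hence
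$Y\cap\Omega\cong N\times Z$ with $Z$ as in Proposition \ref{LST}. The
composite $S\to Y\cap\Omega\to Z$ is $L$-equivariant and dominant.
Replace $\fh$ by the image of a point of $S\cap G/H$. Then $T\fh$ is
dense in $Z$, and $\fl_0$ normalizes $\fh$, so $\fl_0\subset\fh$.
\end{proof}

Thus $\fh$ is the graph of an $\fl_0$-equivariant map $\phi:\fs\to\fr$
vanishing on $\fl_0$. Let $\phi=\sum\phi_\mu$ be its decomposition into
$T$-eigenvectors. The weights $\mu$ with $\phi_\mu\neq0$ are nonempty
sums of positive roots. They vanish on $\ft\cap\fl_0$, so they lie in
$\fa$.

\begin{defi}
Let $M$ be the monoid generated by all $\mu$ with $\phi_\mu\ne0$, and
let $\Gamma$ be the set of its indecomposable elements. An element of
$\Gamma$ is \emph{extremal} if it spans an edge of the convex cone
generated by $M$.
\end{defi}

The set $\Gamma$ generates $M$, and $\phi_\gamma\ne0$ for
$\gamma\in\Gamma$. Since $t\phi=\sum\mu(t)\phi_\mu$ for $t\in T$, we
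have $\CC[Z]=\CC[M]$.

We extend all maps $\fs\to\fr$ to $\fg$ by zero on $\fr$. For
$\mu\in M$ put $\ell_\mu=\phi_\mu(f_\mu)\in\fa$ if $\mu$ is a root, and
$\ell_\mu=0$ otherwise. The roots of $L$ are orthogonal to $\fa$, so
$e_\mu\in\fn$. Comparing weights, we get
\begin{equation}\label{ell}
(\phi_\mu x,\xi)=(\ell_\mu,\lambda)(x,e_\mu)
\qquad(x\in\fg,\ \lambda\in\fa,\ \xi\in\lambda+\fn).
\end{equation}

Finally, we describe some tangent vectors. All points of $Y$ are
subalgebras. Therefore a tangent vector $c\in\Hom(\fk,\fr)$ to $Y$ at
$\fk\in Y\cap\Omega$ is a \emph{cocycle}:
\begin{equation}\label{cocycle}
c[x,y]\equiv[cx,y]+[x,cy]\pmod{\fk}\qquad(x,y\in\fk).
\end{equation}
Let $\varepsilon^2=0$. A homomorphism $\chi$ from $M$ to the
multiplicative monoid of $\CC[\varepsilon]$ gives the
$\CC[\varepsilon]$-point $\sum\chi(\mu)\phi_\mu$ of $Z$, that is, a
point together with a tangent vector. For example, we may send a given
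$\gamma\in\Gamma$ to $\varepsilon$ and all other nonzero elements to
$0$. So $\phi_\gamma\in T_\fs Z$. On the other hand, $T_\fs(N\fs)$
consists of the maps $\partial v$, $v\in\fn$, where $\partial v(x)$ is
the $\fr$-component of $[v,x]$ for $x\in\fs$. By Lemma \ref{chart},
\begin{equation}\label{nontrivial}
\phi_\gamma\neq\partial v\qquad(\gamma\in\Gamma,\ v\in\fn).
\end{equation}

\section{Proof of Theorem \ref{main}}\label{proof}
It is enough to establish the following claim:
\begin{itemize}
\item[(*)] $(\sigma,\gamma)\leqslant0$ for all distinct
$\sigma,\gamma\in\Gamma$.
\end{itemize}
Indeed, vectors in an open half-space with pairwise nonpositive scalar
products are linearly independent. So (*) implies that $M$ is free and
$Z$ is an affine space. By Lemma \ref{chart}, the singular locus of $Y$
then contains no closed orbit, hence is empty.

\begin{defi}
An element $\gamma\in\Gamma$ is \emph{of the first kind} if
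$\ell_\gamma\notin\CC\gamma$, and \emph{of the second kind} otherwise.
\end{defi}

Elements of the first kind are roots. For those of the second kind,
the cocycle identity at $\fs$ gives all we need. Let
$\nu\mapsto\bar\nu$ denote the orthogonal projection $\ft\to\fa$.

\begin{Lem}\label{second}
Let $\gamma\in\Gamma$ be of the second kind.
\begin{enumerate}
\item $\bar\nu\in\CC\gamma$ for all $\nu\in\Supp\gamma$.
\item If $\gamma\notin\Delta$, then $\gamma=\alpha+\beta$ for positive
roots $\alpha,\beta$ that are equal or strongly orthogonal, and for
some $r\neq0$
\[
\phi_\gamma(f_\alpha)=r(\alpha,\alpha)e_\beta,\qquad
\phi_\gamma(f_\beta)=r(\beta,\beta)e_\alpha .
\]
\end{enumerate}
\end{Lem}
\begin{proof}
Write $\ell_\gamma=a\gamma$ and put $c=\phi_\gamma-a\,\partial e_\gamma$.
This is a cocycle on $\fs$ of weight $\gamma$ with values in $\fn$, and
$c\neq0$ by \eqref{nontrivial}. It vanishes on $\fl_0$: if $a\ne0$,
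then \eqref{ell} and the equivariance of $\phi_\gamma$ give
$[\fl_0,e_\gamma]=0$.

For $\alpha,\beta\in\Delta^+$ put $c_{\alpha\beta}=(cf_\alpha,f_\beta)$.
Take $x=f_\alpha$, $y=f_\beta$ in \eqref{cocycle} and pair with $\fa$,
which is orthogonal to $\fs$ and $\fn$. The result is
\begin{equation}\label{sym}
c_{\alpha\beta}\bar\beta=c_{\beta\alpha}\bar\alpha .
\end{equation}
If $cf_\alpha\ne0$, then $\beta=\gamma-\alpha$ is a positive root and
$c_{\alpha\beta}\neq0$. In this case \eqref{sym} reads
$c_{\alpha\beta}\gamma=(c_{\alpha\beta}+c_{\beta\alpha})\bar\alpha$,
whence
\begin{equation}\label{sym2}
\bar\alpha,\bar\beta\in\CC\gamma,\qquad
c_{\alpha\beta}+c_{\beta\alpha}\ne0 .
\end{equation}
The kernel of $c$ in $\fs$ is a proper subalgebra containing $\fl_0$.
So we can fix a \emph{simple} root $\alpha$ with $cf_\alpha\ne0$. Put
$\beta=\gamma-\alpha$.

(1) Call $\nu\in\Delta^+$ \emph{outer} if $\bar\nu\notin\CC\gamma$. For
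such $\nu$ we have $e_\nu\in\fn$, and $c$ kills $f_\nu$ and
$[f_\alpha,f_\nu]$ by \eqref{sym2}. So \eqref{cocycle} gives
$[e_\beta,f_\nu]\in\fs$. Hence $\beta$ is not a sum of two outer roots.
Let $E$ be the span of the $e_\nu$ with $\nu$ outer. It is normalized
by the remaining positive root vectors, so $J=E+[E,E]$ is an ideal of
$\fu=[\fb,\fb]$. We have seen that $e_\beta\notin J$. As $\fu/J$ is
generated by the $e_\nu$ with $\nu$ simple and not outer, $\Supp\beta$
contains no outer root. The root $\alpha$ is not outer either.

(2) Here $c=\phi_\gamma$. Suppose that $\nu=\beta-\alpha$ is a root. It
is positive, and $cf_\nu=0$ because $2\alpha\notin\Delta$. Also
$f_\alpha\notin\fl_0$, so $f_\alpha\in\fn^-\subset\fs^\perp$. By
\eqref{cocycle},
\[
(c[f_\alpha,f_\nu],f_\alpha)=([cf_\alpha,f_\nu],f_\alpha)
=-(cf_\alpha,[f_\alpha,f_\nu]).
\]
This says that $c_{\beta\alpha}=-c_{\alpha\beta}$, contrary to
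\eqref{sym2}. So neither of $\beta\pm\alpha$ is a root, and
$\alpha,\beta$ are equal or strongly orthogonal. To get the formulas,
pair \eqref{sym} with $\gamma$.
\end{proof}

\begin{Cor}\label{cor}
\begin{enumerate}
\item Distinct elements of $\Gamma$ are not proportional.
\item Elements of the second kind are extremal.
\item Claim \textup{(*)} holds if $\sigma$ and $\gamma$ are both of the
second kind.
\end{enumerate}
\end{Cor}
\begin{proof}
(1) Otherwise the longer of the two is $\gamma=m\tau$ with $\tau$ in
the root lattice and $m\geqslant3$ an integer. Then
$\gamma\notin\Delta$. By Lemma \ref{second}(2), $\gamma=2\alpha$ or
$\langle\gamma,\alpha^\vee\rangle=2$ for some root $\alpha$. Either way
$m$ divides $2$, which is absurd.

(2) If $\gamma$ is a positive combination of elements $\mu_i\in M$,
then $\Supp\mu_i\subset\Supp\gamma$. So $\mu_i=\bar\mu_i\in\CC\gamma$
by Lemma \ref{second}(1).

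(3) Let $\nu\in\Supp\sigma$. If $\nu\notin\Supp\gamma$, then
$(\nu,\gamma)\leqslant0$. Otherwise
$\bar\nu\in\CC\sigma\cap\CC\gamma=0$, so $(\nu,\gamma)=0$.
\end{proof}

We turn to elements of the first kind.

\begin{Prop}\label{angle}
Let $\sigma,\gamma\in\Gamma$ be distinct, with $\gamma$ of the first
kind. Suppose that each $\gamma+k\sigma$, $k\geqslant0$, has only one
expression as a sum of elements of $\Gamma$. Then
$(\sigma,\gamma)\leqslant0$.
\end{Prop}
\begin{proof}
Assume that $(\sigma,\gamma)>0$.

\emph{Step 1: a conserved quantity.} By hypothesis, we get a
homomorphism $M\to\CC[\varepsilon]$ by sending $k\sigma$ to $1$ and
$\gamma+k\sigma$ to $\varepsilon$ for all $k\geqslant0$, and everything
else to $0$. So the graph $\fk$ of $\sum_{k\geqslant1}\phi_{k\sigma}$
belongs to $Z$, and $c=\sum_{k\geqslant0}\phi_{\gamma+k\sigma}$ is a
cocycle on $\fk$. For $y\in\fk$ and $\xi\in\fk^\perp$ with $[y,\xi]=0$,
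put
\[
\kappa(y,\xi)=(cy,\xi).
\]
If $x\in\fk$, then \eqref{cocycle} gives
\[
(c[x,y],\xi)+(cy,[x,\xi])=([cx,y],\xi)=(cx,[y,\xi])=0 .
\]
Hence $\kappa$ is invariant under the group $K$ generated by all
$\exp\ad x$, $x\in\fk$. By \eqref{ell}, if $\xi\in\lambda+\fn$ with
$\lambda\in\fa$, then
\begin{equation}\label{kappa}
\kappa(y,\xi)=\sum_{k\geqslant0}(\ell_{\gamma+k\sigma},\lambda)
(y,e_{\gamma+k\sigma}).
\end{equation}

\emph{Step 2: a pair with $\kappa\neq0$.} Let $\Lambda$ be the set of
all $\lambda\in\fa$ with
\[
(\gamma,\lambda)=0,\qquad(\sigma,\lambda)\ne0,\qquad
(\ell_\gamma,\lambda)\ne0 .
\]
It is Zariski open and dense in $\fa\cap\gamma^\perp$, since
$\sigma,\ell_\gamma\notin\CC\gamma$. For $\lambda\in\Lambda$ put
\[
a=\frac{(\ell_\sigma,\lambda)}{(\sigma,\lambda)},\qquad
u=\exp(a\ad e_\sigma),\qquad y=uf_\gamma,\qquad
\xi=u\lambda=\lambda-(\ell_\sigma,\lambda)e_\sigma .
\]
Clearly $[y,\xi]=0$. As $k\sigma\notin\Delta$ for $k\geqslant2$,
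formula \eqref{ell} shows that $\xi\in\fk^\perp$.

To see that $y\in\fk$, take $v\in\fr$ with $y-v\in\fk$. Then
$[v,\xi]=-[y-v,\xi]$ lies in $\fn\cap\fk^\perp$, which is zero because
$\fn\perp\fr$. Both $\fk$ and $\fr$ are stable under
$\ker\sigma\subset T$, so $v$, like $y$, lies in
$\bigoplus_{k\in\ZZ}\fg_{-\gamma+k\sigma}$. The centralizer of
$\lambda$ in this space is $\CC f_\gamma$, so that of $\xi$ is $\CC y$.
Since $y\notin\fr$, we get $v=0$.

Now \eqref{kappa} gives $\kappa(y,\xi)=(\ell_\gamma,\lambda)\ne0$.

\emph{Step 3: the orbit $K\xi$ does not meet
$s_\sigma\lambda+\CC e_\sigma$.} Here $s_\sigma$ is the reflection in
$\sigma^\perp$. Suppose that $g\xi\in s_\sigma\lambda+\CC e_\sigma$ with
$g\in K$. For all $k\geqslant0$,
\[
(\gamma+k\sigma,s_\sigma\lambda)=
-\Bigl(k+\frac{2(\sigma,\gamma)}{(\sigma,\sigma)}\Bigr)
(\sigma,\lambda)\neq0 .
\]
So $\ad(g\xi)$ is triangular and invertible on
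$W=\bigoplus_{k\geqslant0}\fg_{\gamma+k\sigma}$. As $gy$ commutes with
$g\xi$, it is orthogonal to $[g\xi,W]=W$. Then $\kappa(gy,g\xi)=0$ by
\eqref{kappa}, contrary to Steps 1 and 2.

\emph{Step 4: $\sigma$ is a root.} Otherwise $\xi=\lambda$, and we can
write $\sigma=\alpha+\beta$ as in Lemma \ref{second}(2). For
$k\geqslant2$ the weight $k\sigma-\alpha$ does not occur in $\fg$,
since $\langle k\sigma-\alpha,\beta^\vee\rangle\geqslant4$. The same
goes for $k\sigma-\beta$. Hence $\fk$ contains
\[
x=f_\alpha+f_\beta+\phi_\sigma(f_\alpha+f_\beta)
=\bigl(f_\alpha+r(\beta,\beta)e_\alpha\bigr)
+\bigl(f_\beta+r(\alpha,\alpha)e_\beta\bigr).
\]
This element commutes with $\fa\cap\sigma^\perp$ by Lemma
\ref{second}(1). From
$(\ad(f_\alpha+be_\alpha))^2\alpha=2b(\alpha,\alpha)\alpha$ and the
same formula for $\beta$, we get $(\ad x)^2\sigma=q\sigma$ with
$q\ne0$. Thus $\exp(\pi i\,q^{-1/2}\ad x)$ sends $\sigma$ to $-\sigma$,
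and $\lambda$ to $s_\sigma\lambda$. This contradicts Step 3.

\emph{Step 5: $u^{-1}\fk$ contains $f_\sigma+b\gamma$ for some
$b\in\CC$.} The element of $\fk$ lying over $f_\sigma$ is
$x=f_\sigma+\ell_\sigma+p_0e_\sigma$ for some $p_0\in\CC$. We have
\[
u^{-1}x=f_\sigma+(\ell_\sigma-a\sigma)+p(a)e_\sigma,\qquad
p(a)=p_0+(\sigma,\ell_\sigma)a-\tfrac12(\sigma,\sigma)a^2 .
\]
The Borel subalgebras of $\fm=\ft\oplus\CC e_\sigma\oplus\CC f_\sigma$
form a projective line, and the group $\exp(\CC\ad x)$ is transitive on
those not containing $x$. One of these is
$\fb_+=\ft\oplus\CC e_\sigma$. If $p(a)\neq0$, another is $u\fb_-$,
where $\fb_-=\ft\oplus\CC f_\sigma$. In that case $gu\fb_-=\fb_+$ for
some $g\in\exp(\CC\ad x)$. So $gu$ is a representative of $s_\sigma$
followed by an element of $T\exp(\CC\ad e_\sigma)$. This gives
$g\xi=gu\lambda\in s_\sigma\lambda+\CC e_\sigma$, contrary to Step 3.

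Therefore $p(a)=0$ for every $\lambda\in\Lambda$. As $\Lambda$ is
irreducible, $a$ does not depend on $\lambda$. By the definition of
$a$, the vector $\ell_\sigma-a\sigma\in\fa$ is then orthogonal to
$\Lambda$, so it is a multiple $b\gamma$ of $\gamma$.

\emph{Step 6: the contradiction.} Suppose that $b\neq0$, and put
$D=\ad(\gamma+b^{-1}f_\sigma)$. The eigenvalues of $D$ on
$\bigoplus_{k\geqslant0}\fg_{-\gamma-k\sigma}$ have the form
$-(\gamma,\gamma+k\sigma)<0$. On $\CC\lambda\oplus\CC f_\sigma$ they
are $0$ and $-(\gamma,\sigma)<0$. So, as $t\to+\infty$, the elements
$ue^{tD}u^{-1}\in K$ contract $y$ to $0$ and keep $\xi$ bounded. This
forces $\kappa(y,\xi)=0$, contrary to Step 2.

Hence the subalgebra $\fk'=u^{-1}\fk\in\Omega$ contains $f_\sigma$.
Being stable under $\ker\sigma$, it is the sum of
$\fk'\cap\fm=(\ft\cap\fl_0)\oplus\CC f_\sigma$ and of its intersections
with the root strings $\bigoplus_k\fg_{\nu+k\sigma}$,
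$\nu\in\Delta\setminus\{\pm\sigma\}$. On such a string $\ad f_\sigma$
is a single Jordan block, so all its invariant subspaces are
$T$-stable. Thus $\fk'$ is $T$-stable, and $\fk'=\fs$. But then
$\fk\in Z\cap N\fs=\{\fs\}$, although $\phi_\sigma\ne0$.
\end{proof}

\begin{proof}[Proof of \textup{(*)}]
Call two distinct elements of $\Gamma$ \emph{partners} if their scalar
product is positive. Suppose that an extremal element $\sigma$ has a
partner. By Corollary \ref{cor}(1), there is a real linear form $h$
that vanishes at $\sigma$ and is positive on
$\Gamma\setminus\{\sigma\}$. Choose a partner $\gamma$ of $\sigma$ with
$h(\gamma)$ minimal. Consider an expression
\[
\gamma+k\sigma=\gamma_1+\dots+\gamma_m+j\sigma,\qquad
\gamma_i\in\Gamma\setminus\{\sigma\},\quad j,k\geqslant0 .
\]
Applying $h$ shows that $m\geqslant1$. If $m\geqslant2$, then $j<k$,
because $\gamma$ is indecomposable. Moreover, $h(\gamma_i)<h(\gamma)$,
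so $(\gamma_i,\sigma)\leqslant0$ for all $i$. This gives
$(\gamma,\sigma)<0$, which is false. So $m=1$, and the
indecomposability of $\gamma$ and $\gamma_1$ yields $j=k$ and
$\gamma_1=\gamma$. Proposition \ref{angle} now shows that $\gamma$ is
of the second kind.

By Corollary \ref{cor}(2), $\gamma$ is extremal too, and it has a
partner. The same argument gives it a partner of the second kind. This
contradicts Corollary \ref{cor}(3).

So extremal elements have no partners. A non-extremal $\gamma\in\Gamma$
would be a positive combination of extremal elements, whence
$(\gamma,\gamma)\leqslant0$. Therefore all elements of $\Gamma$ are
extremal. This proves (*), and with it Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{BLV}
\bibitem[AB]{AB} V. Alexeev, M. Brion. {\it Moduli of affine schemes
with reductive group action}. J. Algebraic Geom. 14 (2005), 83--117.
\bibitem[A]{A} R. Avdeev. {\it Degenerations of spherical subalgebras
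and spherical roots}. arXiv:1905.01169.
\bibitem[AC]{AC} R. Avdeev, S. Cupit-Foutou. {\it New and old results
on spherical varieties via moduli theory}. Adv. Math. 328 (2018),
1299--1352.
\bibitem[BPe]{BPe} P. Bravi, G. Pezzini. {\it Wonderful varieties of
type $D$}. Represent. Theory 9 (2005), 578--637.
\bibitem[Br]{Br} M. Brion. {\it Vers une g\'en\'eralisation des espaces
sym\'etriques}. J. Algebra 134 (1990), 115--143.
\bibitem[BLV]{BLV} M. Brion, D. Luna, Th. Vust. {\it Espaces
homog\`enes sph\'eriques}. Invent. Math. 84 (1986), 617--632.
\bibitem[BPa]{BPa} M. Brion, F. Pauer. {\it Valuations des espaces
homog\`enes sph\'eriques}. Comment. Math. Helv. 62 (1987), 265--285.
\bibitem[CP]{CP} C. De Concini, C. Procesi. {\it Complete symmetric
varieties}. Lecture Notes in Math. 996, Springer, 1983, 1--44.
\bibitem[K1]{K1} F. Knop. {\it Weylgruppe und Momentabbildung}.
Invent. Math. 99 (1990), 1--23.
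\bibitem[K2]{K2} F. Knop. {\it Automorphisms, root systems, and
compactifications of homogeneous varieties}. J. Amer. Math. Soc. 9
(1996), 153--174.
\bibitem[KS]{KS} J.J. Kuit, E. Sayag. {\it On the little Weyl group of
a real spherical space}. arXiv:2006.03516.
\bibitem[Lo1]{Lo1} I.V. Losev. {\it Uniqueness property for spherical
homogeneous spaces}. Duke Math. J. 147 (2009), 315--343.
\bibitem[Lo2]{Lo2} I.V. Losev. {\it Demazure embeddings are smooth}.
Int. Math. Res. Not. (2009), no. 14, 2588--2596; arXiv:0704.3698.
\bibitem[Lu]{Lu} D. Luna. {\it Sur les plongements de Demazure}.
J. Algebra 258 (2002), 205--215.
\bibitem[P]{P} G. Pezzini. {\it Simple immersions of wonderful
varieties}. Math. Z. 255 (2007), 793--812.
\bibitem[T]{T} D.A. Timashev. {\it Homogeneous spaces and equivariant
embeddings}. Encyclopaedia Math. Sci. 138, Springer, 2011.
\bibitem[W]{W} B. Wasserman. {\it Wonderful varieties of rank two}.
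Transform. Groups 1 (1996), 375--403.
\end{thebibliography}
\end{document}
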